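\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Competing species with asymmetric rates]{Uniqueness and multiplicity of steady states for competing species with asymmetric rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the competition system $\Delta u_i=\kappa u_i\sum_{j\ne i}a_{ij}u_j$ with segregated Dirichlet data, whose solution is known to be unique when $a_{ij}=a_{ji}$. We prove that, in every dimension $N\ge2$, uniqueness holds for all domains and data if and only if $(a_{ij})$ is symmetrizable. For three species with any non-symmetrizable matrix, every smooth, bounded, simply connected planar domain carries a fixed datum for which the number of solutions grows at least like an explicit multiple of $\log\kappa$. The proof combines degree theory with a blow-up analysis at the center of a spiral.
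\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A basic question about diffusing populations in competition is whether their densities on the boundary of a habitat determine the equilibrium inside it. The standard model in the theory of spatial segregation is the Lotka--Volterra system
\begin{equation}\label{P}
\begin{cases}
\Delta u_i=\kappa u_i\sum_{j\ne i}a_{ij}u_j&\text{in }\Omega\\
u_i=\varphi_i&\text{on }\partial\Omega
\end{cases}\qquad(i=1,\dots,k),
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $\kappa>0$, and $a_{ij}>0$. We call the datum $\varphi$ \emph{admissible} if its components are Lipschitz, nonnegative, not identically zero, and \emph{segregated}, that is, $\varphi_i\varphi_j=0$ for $i\ne j$. Solutions are understood to have nonnegative components in $C^2(\Omega)\cap C^0(\overline\Omega)$.

Existence of solutions and their convergence to segregated states as $\kappa\to\infty$ go back to Conti, Terracini and Verzini \cite{CTV1}. For symmetric rates, the same authors proved that the segregated state is unique for three species in the plane \cite{CTV2}. Wang and Zhang \cite{WZ} then proved uniqueness, both for \eqref{P} and for its limit, for all $k$ and $N$ (see also \cite{AB}). By rescaling the densities, their theorem extends to \emph{symmetrizable} matrices, those for which $c_ia_{ij}=c_ja_{ji}$ with some $c_i>0$. To our knowledge, it has remained open whether uniqueness for \eqref{P} survives without this assumption.

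Asymmetry is known to change the geometry of the limit. Terracini, Verzini and Zilio \cite{TVZ} showed that planar interfaces then meet along logarithmic spirals, and rotating spirals were constructed in \cite{STVZ,LT1}. Multiple steady states with possibly asymmetric rates were recently found in \cite{LT2}, but for a different problem: there the boundary data vanish, the species have growth terms, and multiplicity comes from the different orderings of the species.

Here we settle the uniqueness question in every dimension $N\ge2$. Our main result (Theorem \ref{main}) concerns three species with
\begin{equation}\label{gamma}
\gamma:=\frac{a_{21}a_{32}a_{13}}{a_{12}a_{23}a_{31}}\ne1.
\end{equation}
On every simply connected $\Omega\subset\R^2$ we find an admissible datum, independent of $\kappa$, such that the number $\mathcal N(\kappa)$ of solutions of \eqref{P} satisfies
\begin{equation}\label{count}
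\liminf_{\kappa\to\infty}\frac{\mathcal N(\kappa)}{\log\kappa}\ge\frac{3|\log\gamma|}{15\pi^2+\log^2\gamma}.
\end{equation}
We deduce that, for all $k$ and all $N\ge2$, uniqueness for arbitrary domains and data is \emph{equivalent} to symmetrizability (Theorem \ref{char}).

The datum is the trace of a spiral with six arms. Its center can be split into four triple points at any small scale $e^{-s}$. To leading order, the splitting affects only one Fourier mode of the boundary values. When $\gamma\ne1$ this mode oscillates in $s$, and each sign change yields a solution. The picture resembles the oscillating branch of Joseph and Lundgren \cite{JL} for the Gelfand problem. We use the unfolding of a spiral into a multivalued harmonic function from \cite{TVZ,STVZ}; for the splitting of multiple points in the symmetric case, see \cite{LMNS}. To pass to finite $\kappa$, we compute a Leray--Schauder degree by deforming the rates into symmetric ones.

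Section \ref{sec2} contains local facts about segregated states. In Section \ref{sec3} we construct the split spiral and prove that it is rigid, and in Section \ref{sec4} we estimate the solutions close to it. Sections \ref{sec5} and \ref{sec6} are devoted to the two theorems.

\smallskip\noindent
\textbf{Notation:} We identify $\R^2$ with $\C$, write $D_r=\{|z|<r\}$, $D=D_1$, and set $\omega=e^{2\pi\ii/3}$. For three species, indices are read modulo $3$, and $(\mathbf e_i)$ is the standard basis of $\R^3$. Euler's Beta function $\mathrm B$ does not vanish when both arguments have positive real part. Positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{sec2}

Until Section \ref{sec6} we work under the following hypothesis:
\begin{itemize}[leftmargin=1cm]
\item[$\mathbf H$] $k=3$, $\Omega\subset\R^2$ is smooth, bounded and simply connected, and \eqref{gamma} holds.
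\end{itemize}
After exchanging two species if necessary, $\beta_0:=(\log\gamma)/(3\pi)>0$. Multiplying the densities by constants, we can make the three ratios $a_{i+1,i}/a_{i,i+1}$ equal. A conformal map then turns the system into
\begin{equation}\label{sys}
\Delta u_i=\kappa\rho\,u_i\,(b_iu_{i+1}+q\,b_{i-1}u_{i-1})\quad\text{in }D,\qquad q=e^{\pi\beta},
\end{equation}
with $\beta=\beta_0$, $b_i>0$, and $\rho$ smooth and positive on $\overline D$. We keep $b_i$ and $\rho$ fixed and let $\beta$ range over $[0,\beta_0]$. Constants are uniform in $\beta$.

Set $h_i=u_i-u_{i+1}/q$ and $\hat u_i=h_i-qu_{i+2}$. A direct computation shows that solutions of \eqref{sys} satisfy
\begin{equation}\label{ineq}
\Delta u_i\ge0,\qquad -q^{-2}\Delta u_{i+2}\le\Delta h_i\le q\,\Delta u_{i+2}\qquad(i=1,2,3).
\end{equation}
The second group of inequalities says exactly that all $\hat u_i$ are superharmonic.

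\begin{definition}
For $G\subset\C$ open, $\Sg_\beta(G)$ is the set of continuous, nonnegative, segregated $u\in H^1_{\rm loc}(G;\R^3)$ that satisfy \eqref{ineq} in the sense of distributions.
\end{definition}

The next three lemmas are essentially known, and we include short proofs. The first gives compactness (cf.\ \cite{CTV1}):

\begin{lemma}\label{comp}
Let $\beta_n\to\beta$, and let $u^n$ be locally uniformly bounded solutions in $G$ of \eqref{sys}, with parameter $\beta_n$ and with $\kappa\rho$ replaced by functions tending uniformly to $\infty$. Then a subsequence converges locally uniformly to an element of $\Sg_\beta(G)$. If $G=D$ and the traces converge uniformly to a segregated function, the convergence is uniform on $\overline D$.
\end{lemma}
\begin{proof}
By subharmonicity, $u^n$ is bounded in $H^1_{\rm loc}$ and $\Delta u^n$ in $L^1_{\rm loc}$. Hence $u_i^nu_j^n\to0$ in $L^1_{\rm loc}$ for $i\ne j$. Fix $z\in G$ and $\eps>0$, and average over circles centered at $z$ with respect to $dr/r$ on $(d,\sqrt d)$. For $d$ small and all large $n$, we find a circle on which $u^n$ is within $\eps$ of a constant vector $p\,\mathbf e_i$, $p\ge0$. Inside it, the maximum principle gives
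\[u^n_j\le\eps\quad(j\ne i),\qquad p-C\eps\le\hat u^n_i\le u^n_i\le p+\eps.\]
Thus $(u^n)$ is equicontinuous at $z$. At boundary points we argue likewise, bounding $u_i^n$ from above and $\hat u_i^n$ from below by the harmonic extensions of their traces. Finally, \eqref{ineq} passes to the limit.
\end{proof}

In the symmetric case, segregated states are stable with respect to their traces (cf.\ \cite{WZ,AB}):

\begin{lemma}\label{stab}
If $u,v\in\Sg_0(D_r)$ are continuous on $\overline D_r$, then $d=\sum_i|u_i-v_i|$ attains its maximum on $\partial D_r$.
\end{lemma}
\begin{proof}
Near a point where $d>0$ we have, say, $v_i>u_i$. There $v_i$ is harmonic and $d=v_i-\hat u_i$. So $d$ is subharmonic in $\{d>0\}$.
\end{proof}

We call a point \emph{regular} for $u$ if, near it and for some $i$,
\[u_i=h^+,\qquad u_{i+1}=qh^-,\qquad u_{i+2}=0,\]
with $h$ harmonic and $\nabla h\ne0$. We call $h$ a \emph{local potential}. Overlapping local potentials differ locally by a real factor, so $g_u=h_{zz}/h_z$ is a well defined holomorphic function on the regular set. Regular points persist, by a version of the clean-up lemma of Caffarelli, Karakhanyan and Lin \cite{CKL}:

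\begin{lemma}\label{clean}
Let $\beta_n\to\beta$, and let $u^n\in\Sg_{\beta_n}(G)$ converge locally uniformly to $u$. Let $z_0$ be regular for $u$, with $u_{i+2}=0$ near $z_0$. Then, in a fixed neighborhood of $z_0$ and for large $n$, $u^n_{i+2}=0$ and $u^n$ is regular.
\end{lemma}
\begin{proof}
After a similarity, $z_0=0$ and the potential $u_i-u_{i+1}/q$ has $x_1$-derivative at least $3c$ near $\overline D$. Write $f=u^n_{i+2}$ and $h=h_i^n$. For $j\ge1$ let $r_j=\frac12+2^{-j}$, $r_j'=(r_j+r_{j+1})/2$, and $\eta_j=\sup_{D_{r_j}}f$. Let $H_j$ be harmonic in $D_{r_j}$ with the same trace as $h$. By \eqref{ineq}, $|h-H_j|\le C\eta_j$ in $D_{r_j}$. For large $n$, $\eta_1$ is small and $\partial_1H_1\ge2c$ in $D_{r_1'}$.

Suppose that $\partial_1H_j\ge c$ in $D_{r_j'}$. Since $h=0$ on $\{f>0\}$, the set $\{f>0\}\cap D_{r_j'}$ has area at most $C\eta_j$. The mean value inequality and the interior gradient estimate give
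\[\eta_{j+1}\le C4^j\eta_j^2,\qquad|\nabla(H_{j+1}-H_j)|\le C2^j\eta_j\quad\text{in }D_{r'_{j+1}}.\]
By induction, $\eta_j\le8^{1-j}\eta_1$ and $\partial_1H_j\ge c$ for all $j$. Thus $f=0$ in $D_{1/2}$. There $h_i^n$ is harmonic, so it converges in $C^1_{\rm loc}$.
\end{proof}

We now describe the model singularity of \cite{TVZ}. Set $\sigma=\frac32(1+\ii\beta)$ and
\[P(\zeta)=q^je^{\Re\zeta}|\cos(\Im\zeta)|\,\mathbf e_j\qquad\text{if }|\Im\zeta-j\pi|\le\pi/2,\quad j\in\Z.\]
The function $P$ has period $3\pi(\ii-\beta)=2\pi\ii\sigma$. Hence $Y(z)=P(\sigma\log z)$, with $Y(0)=0$, is well defined. It is continuous, lies in $H^1_{\rm loc}$, and is regular away from $0$. Since \eqref{ineq} holds at regular points and points are removable, $Y\in\Sg_\beta(\C)$.

We call $z_0$ a \emph{positive} (resp.\ \emph{negative}) \emph{triple point} of $u$ if $u=Y\circ\Phi$ (resp.\ $u=Y\circ\overline\Phi$) near $z_0$, where $\Phi$ is holomorphic with a simple zero at $z_0$. The local potentials are then real multiples of $\Re\Phi^\sigma$ (resp.\ $\Re\Phi^{\bar\sigma}$). So $g_u$ has a simple pole at $z_0$, with residue $\sigma-1$ (resp.\ $\bar\sigma-1$).

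\begin{lemma}\label{arcs}
Let $u$ be continuous near $z_0$ and regular away from $z_0$. Suppose that three arcs ending at $z_0$ divide a neighborhood of $z_0$ into Jordan domains $G_1,G_2,G_3$, with $u=0$ on the arcs and $u_j>0$ in $G_j$. Then $z_0$ is a triple point, positive if the domains are in counterclockwise order and negative otherwise.
\end{lemma}
\begin{proof}
By reflection we may assume that the order is counterclockwise. Let $F_j$ be holomorphic in $G_j$ with real part $u_j$. Map $G_j$ conformally onto a half-plane, and apply Schwarz reflection and Hopf's lemma. After adding an imaginary constant, $F_j$ maps a neighborhood of $z_0$ in $\overline G_j$ homeomorphically onto a neighborhood of $0$ in $\{\Re\zeta\ge0\}$, with $F_j(z_0)=0$.

The arc shared with $G_{j+1}$ goes to the positive imaginary axis. On it $F_{j+1}=-qF_j$, because $h_j$ is harmonic across the arc and both functions vanish at $z_0$. Therefore, with the principal logarithm, the formulas
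\[\Phi=\exp\big(\sigma^{-1}(\operatorname{Log}F_j+j\pi(\ii-\beta))\big)\quad\text{in }\overline G_j\]
define one holomorphic function in a punctured neighborhood of $z_0$. It tends to $0$ at $z_0$, has winding number one, and satisfies $u=Y\circ\Phi$.
\end{proof}

We need the following special case of the structure theorem for planar segregated states:

\begin{lemma}[\cite{TVZ}]\label{tvz}
Let $u\in\Sg_\beta(D)\cap H^1(D)$ have a Lipschitz trace $\varphi$. Suppose that the sets $\{\varphi_i>0\}$ are three arcs covering $\partial D$ except for three points, and that $\sum_i\varphi_i$ is bounded below by a positive multiple of the distance from these points. Then only finitely many points of $D$ lie in the closures of all three sets $\{u_i>0\}$.
\end{lemma}

It implies that triple points persist as well:

\begin{lemma}\label{trip}
Let $\beta_n\to\beta$, let $u^n\in\Sg_{\beta_n}(G)$ converge locally uniformly to $u$, and let $z_0$ be a triple point of $u$. Then, in a fixed neighborhood of $z_0$ and for large $n$, $u^n$ is regular except at one triple point. This point has the same sign as $z_0$ and tends to $z_0$.
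\end{lemma}
\begin{proof}
After a conformal or anticonformal change of variables, $u=Y$ near $\overline D$. By Lemma \ref{clean}, for large $n$ the function $u^n$ is regular near $\partial D$, with three nodal lines crossing $\partial D$ transversally. So Lemma \ref{tvz} applies. Let $X$ be the finite set it provides. By the maximum principle, each $G_i=\{u_i^n>0\}\cap D$ is connected and reaches $\partial D$.

Near any point of $D\setminus X$, some $u^n_{i+2}$ vanishes and $h^n_i$ is harmonic. Since $D\setminus X$ is connected, $h_i^n$ is not identically zero. It has no critical zero either: otherwise a Jordan curve through that zero, and elsewhere in $G_i$, would disconnect $G_{i+1}$. Thus the zero set of $u^n$ in $\overline D\setminus X$ consists of disjoint smooth curves, each separating two fixed species.

There is only one such curve for each pair $i,i+1$. Indeed, take two interior points on curves of this type, and a Jordan curve $J$ crossing the zero set at these points and otherwise lying in $G_i\cup G_{i+1}$. Then $G_{i+2}$, and hence $X$, lies outside $J$. The zero set enclosed by $J$ is a compact one-dimensional manifold with these two points as its boundary, so it joins them.

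Each of the three curves starts on $\partial D$ and tends to a point of $X$. Small circles around a point of $X$ meet all the $G_i$, so at least two of the curves end there. Hence $X$ is a single point, and Lemma \ref{arcs} shows that it is a positive triple point.

Now $g_{u^n}$ is meromorphic in $D$, and any further poles have positive integer residues. As $g_{u^n}\to g_Y$ on $\partial D$, the sum of all residues tends to $\sigma-1$. So there are no further poles, that is, no other nonregular points. By Lemma \ref{clean}, the triple point tends to $0$.
\end{proof}

\section{An entire segregated state}\label{sec3}

In this section we split the center of the spiral $Z(z)=Y(z^2)$. Write
\[z=e^{t+\ii\theta},\qquad\vartheta=\theta+\beta t,\qquad\nu=3(1+\beta^2),\]
so that
\[Z=e^{\nu t+\beta(j\pi-3\vartheta)}|\cos3\vartheta|\,\mathbf e_j\qquad\text{if }|3\vartheta-j\pi|\le\pi/2.\]
We use the rescalings and the weighted norms
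\[R_su(z)=e^{\nu s}u\big(e^{-(1-\ii\beta)s}z\big),\qquad\|u\|_s=\sup_{|z|<e^s}\frac{|u(z)|}{(1+|z|)^\nu},\]
and write $\|u\|$ when the supremum is taken over $\C$. The map $R_s$ shifts $t$ by $s$, preserves $\vartheta$, and fixes $Z$.

To unfold the six arms, let $\Sigma_j=\{-\pi/4<3\vartheta-j\pi<5\pi/4\}$. Fix $\chi\in C_c^\infty((-\pi/4,5\pi/4))$ with $\sum_j\chi(\cdot-j\pi)=1$, and define the linear operator
\begin{equation}\label{V}
V[u]=e^{3\beta\theta}\sum_{j\in\Z}\chi(3\vartheta-j\pi)(-q)^{-j}h_j,\qquad h_j=u_j-u_{j+1}/q.
\end{equation}
The function $V[u]$ is $2\pi$-periodic in $\theta$, and we denote its Fourier coefficients by $V_m[u](t)$. On $\Sigma_j$ the factor $e^{3\beta\theta}q^{-j}$ is comparable to $e^{-3\beta^2t}$. In the variables $(t,\vartheta)$ we have
\begin{equation}\label{scal}
V[Z]=e^{3t}\cos3\vartheta,\qquad V[R_su](t,\vartheta)=e^{3s}V[u](t-s,\vartheta).
\end{equation}
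We call a nonnegative segregated $u$ \emph{clean}, on an annulus or a circle, if $u_{j+2}=0$ in $\Sigma_j$ for all $j$. In this case $h_j=(-q)^je^{-3\beta\theta}V[u]$ in $\Sigma_j$, so $V[u]$ determines $u$. If moreover $u\in\Sg_\beta$, then $e^{-3\beta\theta}V[u]$ is harmonic, that is,
\begin{equation}\label{L}
\mathcal LV:=V_{tt}+(\partial_\theta-3\beta)^2V=0,\qquad V_m''=(m+3\ii\beta)^2V_m.
\end{equation}
Note that the mode $m=0$ oscillates when $\beta\ne0$.

\begin{lemma}\label{W}
There exist $W=W_\beta\in\Sg_\beta(\C)$, continuous in $\beta\in[0,\beta_0]$ for locally uniform convergence, and $t_0>3$ such that:
\begin{enumerate}[label=$(\roman*)$]
\item $W$ is regular except for a negative triple point at $0$ and positive triple points at $\mu,\mu\omega,\mu\omega^2$, where $0<|\mu|<e^{t_0-2}$;
\item for $t\ge t_0-2$, $W$ is clean, vanishes only where $|\cos3\vartheta|<1/2$, and
\begin{equation}\label{exp}
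V[W]=e^{3t}\cos3\vartheta+w(t)+O(e^{-3t}),
\end{equation}
where $w=w_\beta=V_0[W]$ is a nonconstant solution of $w''=-9\beta^2w$.
\end{enumerate}
In particular, $|W-Z|\le Cte^{(\nu-3)t}$ for $t\ge t_0-2$.
\end{lemma}
\begin{proof}
Consider the multivalued function
\begin{equation}\label{F}
F(z)=\frac{\ii}{\mathrm B(\bar\sigma/3,\sigma)}\int_0^z\zeta^{\bar\sigma-1}(1-\zeta^3)^{\sigma-1}\,d\zeta.
\end{equation}
In the unit disc we have $F(e^{2\pi\ii/3}z)=-qF(z)$ and $F(1)=\ii/3$. So $F$ is purely imaginary at its four branch points. The monodromy factors $e^{2\pi\ii\bar\sigma}=-q^3$ and $e^{2\pi\ii\sigma}=-q^{-3}$ are real. Hence all branches of $\Re F$ are real multiples of one another.

Since $\bar\sigma-1+3(\sigma-1)=2\sigma-1$, we can choose $\mu\ne0$, continuously in $\beta$, so that a branch of $U(z)=\Re F(z/\mu)$ near infinity satisfies
\[U_t-\ii U_\theta=2\sigma z^{2\sigma}\big(1-(\mu/z)^3\big)^{\sigma-1}.\]
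One turn multiplies this branch by $q^{-6}$. Thus $V=e^{3\beta\theta}U$ is single-valued, solves \eqref{L}, and satisfies
\[V_t=\Re\big[2\sigma e^{3\ii\beta t}\big(z^3-(\sigma-1)\mu^3+O(z^{-3})\big)\big].\]
By \eqref{L}, $V_t$ determines the nonzero modes of $V$. So $V$ has the expansion \eqref{exp}, also after differentiation, and
\[w'(t)=-\Re\big(2\sigma(\sigma-1)\mu^3e^{3\ii\beta t}\big).\]
This is not identically zero if $\beta>0$. If $\beta=0$, then $\mu^3$ is real because $U_\theta$ has mean zero, and again $w'\ne0$.

Next we describe the zero set $\Gamma$ of $U$, including the branch points. Away from these points $\nabla U\ne0$. Near each of them, $U$ has the form $\Re\Phi^\sigma$ or $\Re\Phi^{\bar\sigma}$ in a local coordinate $\Phi$. Hence $\Gamma$ is a finite graph with four vertices of degree three and six unbounded ends. It has no cycle, since an innermost cycle would bound a Jordan domain in which a branch of $U$ violates the maximum principle. Each component of $\Gamma$ therefore has two more ends than vertices, so $\Gamma$ is connected. By invariance under $z\mapsto\omega z$, the origin is joined to the other three vertices, each of which carries two unbounded edges.

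The complement of $\Gamma$ consists of six simply connected faces $S_j$, $j\in\Z/6\Z$, where $S_j$ contains the far part of the curve $3\vartheta=j\pi$. Continue $U$ into $S_j$ from that curve, and set
\[W=(-q)^jU\,\mathbf e_j\ \text{ in }S_j,\qquad W=0\ \text{ on }\Gamma.\]
Then $W$ is nonnegative, and regular in the faces and on the unbounded edges. An outer vertex is surrounded counterclockwise by some $S_{j-1},S_j,S_{j+1}$. The monodromy there is $-q^{-3}$, so $W_{j+1}$ continues across the bounded edge as $-W_{j-1}/q=-W_{j+2}/q$. Thus the bounded edges are regular too.

Lemma \ref{arcs} now gives $(i)$, and hence $W\in\Sg_\beta(\C)$. For large $t$ we have $V[W]=V$, which gives $(ii)$. Finally, $U$ and the coordinates $\Phi$ depend continuously on $\beta$, and $\nabla U\neq0$ on the edges. So the faces and $W$ depend continuously on $\beta$.
\end{proof}

To fix the scale of $W$ we use the linear functional
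\[\ell(u)=\int_{t_0}^{t_0+1}V_0[u](t)\,\big(3w(t)-w'(t)\big)\,dt.\]
By \eqref{scal}, the derivative of $p\mapsto\ell(R_pW)$ at $0$ is $\int_{t_0}^{t_0+1}(3w-w')^2\,dt>0$. Hence there is $p_1\in(0,1)$, independent of $\beta$, such that
\begin{equation}\label{mono}
p\mapsto\ell(R_pW)\ \text{ is strictly increasing on }[-p_1,p_1].
\end{equation}
The main result of this section is the following rigidity property:

\begin{lemma}\label{rigid}
There exists $\delta_0>0$ with the following property. Let $\beta\in[0,\beta_0]$ and $v\in\Sg_\beta(\C)$ satisfy $\|v-W\|\le\delta_0$ and $\ell(v-W)=0$. If $V_m[v-Z]$ is bounded as $t\to\infty$ for each $m\ne0$, then $v=W$.
\end{lemma}
\begin{proof}
It suffices to take sequences $\beta_n$, $v^n$ satisfying the hypotheses, with $\beta_n$ convergent and $\|v^n-W_{\beta_n}\|\to0$, and to show that $v^n=W_{\beta_n}$ for large $n$. For any $t_n\to\infty$ we have $R_{-t_n}v^n\to Z$ locally uniformly in $\C\setminus\{0\}$. Apply Lemma \ref{clean} to such rescalings, and Lemmas \ref{clean} and \ref{trip} to $v^n$ itself. For large $n$, it follows that $v=v^n$ is clean for $t\ge t_0$ and regular except at four triple points. These are a negative one $z_0$ and positive ones $z_1,z_2,z_3$, and they converge to those of the limit profile. We now drop the index $n$.

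By \eqref{L}, the bounded nonzero modes of $V[v-Z]$ decay like $e^{-|m|t}$. So $V[v-Z]$ and its derivatives are $O(t)$. For the potential $U^v=e^{-3\beta\theta}V[v]$, the single-valued holomorphic function $zU^v_z/(\sigma z^{2\sigma})$ is therefore $1+O(z^{-3})$. By Liouville's theorem,
\[g_v(z)=\frac{\bar\sigma-1}{z-z_0}+\sum_{j=1}^3\frac{\sigma-1}{z-z_j}=\frac{2\sigma-1}{z}+O(z^{-4}).\]
With $y_j=z_j-z_0$, the vanishing of the coefficients of $z^{-2}$ and $z^{-3}$ reads
\begin{equation}\label{mom}
(\sigma-1)\sum_jy_j=-(2\sigma-1)z_0,\qquad(\sigma-1)\sum_jy_j^2=(2\sigma-1)z_0^2.
\end{equation}
Divide the $y_j$ by a cube root of $y_1y_2y_3$, to get numbers $x_j$ close to $\omega^j$, and set $a=x_1+x_2+x_3$. By \eqref{mom},
\[Q_a(z):=\prod_{j=1}^3\Big(1-\frac z{x_j}\Big)=1-\frac{\sigma a^2}{2(2\sigma-1)}z+az^2-z^3.\]

We claim that $a=0$. Continuations of $U^v$ are real multiples of local potentials, so they tend to zero at both ends of each segment $[z_0,z_j]$. Since $U^v_{zz}/U^v_z=g_v$, the three integrals
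\[I_j(a)=\int_0^{x_j}z^{\bar\sigma-1}Q_a(z)^{\sigma-1}\,dz\]
lie on one real line through $0$. The same holds for $I_j(0)=(-q)^j\mathrm B(\bar\sigma/3,\sigma)/3$. The substitution $z=x_j\zeta$ shows that $I_j$ is holomorphic near $a=0$, uniformly in $\beta$. As $\Re(\sigma-1)>0$, differentiation produces no endpoint term, and we get
\[\frac{I_j(a)}{I_j(0)}=1+\omega^{2j}d\,a+O(|a|^2),\qquad d=(\sigma-1)\frac{\mathrm B((\bar\sigma+2)/3,\sigma-1)}{\mathrm B(\bar\sigma/3,\sigma)}\ne0.\]
These three quotients have the same argument. Hence the numbers $\Im(\omega^{2j}d\,a)$, whose sum is zero, agree up to $O(|a|^2)$. This gives $|a|\le C|a|^2$, which proves the claim for large $n$.

By \eqref{mom}, $z_0=0$ and $z_j=\mu\omega^j/\xi$ with $\xi$ close to $1$. Thus $U^v(z)=\Re(KF(\xi z/\mu))$, and $K$ is real because $U^v$ vanishes at $z_j$. For the branches at infinity we obtain $U^v(z)=K'U(\xi z)$, with $K'$ real and $K'\xi^{2\sigma}=1$. So $\xi=e^{-(1-\ii\beta)p}$ and $K'=e^{\nu p}$ for a small real $p$. In other words, $v=R_pW$ for $t\ge t_0$, and \eqref{mono} forces $p=0$.

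Now $v$ and $W$ have the same zero set. On each face both are harmonic and they agree far out, so $v=W$.
\end{proof}

\section{A priori estimates}\label{sec4}

We return to finite $\kappa$. For $|\eps|\le1/2$, let $\varphi^\eps$ be the clean function on $\partial D$ with $V[\varphi^\eps]=\cos3\theta+\eps$, namely
\[\varphi^\eps(e^{\ii\theta})=\sum_{j:\ |3\theta-j\pi|<\pi}e^{\beta(j\pi-3\theta)}\big((-1)^j(\cos3\theta+\eps)\big)^+\mathbf e_j.\]
It is admissible, and $\varphi^0$ is the trace of $Z$. We show that a solution which is moderately close to $W$ at scale $e^{-s}$ is in fact very close to it, and that $s$ almost determines $\eps$.

\begin{lemma}\label{apriori}
There exists $\delta\in(0,\delta_0]$ with the following property. Let $u^n$ solve \eqref{sys} with parameters $\beta_n,\kappa_n$ and datum $\varphi^{\eps_n}$. Let $s_n\to\infty$ and $\kappa_ne^{-(2+\nu_n)s_n}\to\infty$, and suppose that $v^n=R_{s_n}u^n$ satisfies
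\[\|v^n-W_{\beta_n}\|_{s_n}\le\delta,\qquad\ell(v^n-W_{\beta_n})=0.\]
Then $\|v^n-W_{\beta_n}\|_{s_n}\to0$ and
\[e^{3s_n}\eps_n=w_{\beta_n}(s_n)+o(s_n).\]
If $\beta_n=\beta_0$ for all $n$, the last error is $o(1)$.
\end{lemma}
\begin{proof}
We may assume $\beta_n\to\beta$, and we omit $n$ where possible. The function $v$ solves \eqref{sys} for $t<s$, with $\kappa\rho$ replaced by a coefficient tending uniformly to $\infty$.

\smallskip\noindent
\emph{Step 1: $v$ is almost clean.} Put $x=3\vartheta-(j+\frac12)\pi$ and $\psi=e^{-2t}(2-x^2/\eta^2)$. For $|x|\le\eta$ we have
\[\psi_{tt}+\psi_{\theta\theta}\le e^{-2t}\big(8+24\beta_0/\eta-18/\eta^2\big).\]
Fix $\eta\in(0,\pi/8)$ so that this is negative. By Lemma \ref{W}, we can then fix $\delta\in(0,\delta_0]$ and $t_1\ge t_0$ such that
\[v_j\ge ce^{\nu t}\qquad\text{if }t_1\le t\le s,\quad|3\vartheta-j\pi|\le(\pi-\eta)/2.\]
In this region each of the other two components $f$ satisfies $\Delta f\ge ce^{\nu t}f$ and $f\le Ce^{\nu t}$, and vanishes at $t=s$. Extend $f$ by zero and compare it with a radial solution on a disc of radius $ce^t$. We obtain
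\[f\le Ce^{\nu t}\exp\big(-ce^{(1+\nu/2)t}\big)\le Ce^{-2t}\qquad\text{if }t\ge t_1+1,\quad|3\vartheta-j\pi|\le\pi/2-\eta.\]
In the strip $|x|\le\eta$, the function $v_{j+2}$ is subharmonic and vanishes at $t=s$, so $v_{j+2}\le C\psi$. Altogether,
\begin{equation}\label{foreign}
v_{j+2}\le Ce^{-2t}\qquad\text{if }t_1+1\le t\le s,\quad-\frac{3\pi}8\le3\vartheta-j\pi\le\frac{11\pi}8.
\end{equation}

\smallskip\noindent
\emph{Step 2: Fourier modes.} Set $t_2=t_1+2$. In the strip of \eqref{foreign}, the extension of $v_{j+2}$ by zero to $t>s$ is subharmonic. So, in the variables $(t,\theta)$, its gradient and its Laplacian have $L^1$-norm at most $Ce^{-2t'}$ on $\Sigma_j\cap\{t'<t<t'+1\}$, for all $t'\ge t_2$.

Apply $\mathcal L$ to \eqref{V}. The terms containing $\Delta h_j$ are controlled by $\Delta v_{j+2}$, by \eqref{ineq}. Since the cutoffs sum to one, the remaining terms involve only
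\[(-q)^{-j}h_j-(-q)^{1-j}h_{j-1}=(-q)^{-j}\big(qv_{j-1}-v_{j+1}/q\big)\]
and its gradient on $\Sigma_j\cap\Sigma_{j-1}$. There both components obey \eqref{foreign}. Hence $y_m=V_m[v-Z]$ satisfies
\begin{equation}\label{ode}
y_m''-(m+3\ii\beta)^2y_m=f_m,\qquad\int_t^s|f_m|\le Ce^{-2t}\quad(t_2\le t\le s).
\end{equation}
Moreover, $y_m$ is bounded on $[t_2,t_2+1]$, $y_0(s)=e^{3s}\eps$, and $y_m(s)=0$ for $m\ne0$.

For $m\ne0$, let $\alpha=\pm(m+3\ii\beta)$ with $\Re\alpha\ge1$. Convolving $f_m$ with $-e^{-\alpha|t|}/(2\alpha)$ gives a bounded solution of \eqref{ode}. Its difference from $y_m$ solves the homogeneous equation with bounded values at $t_2$ and $s$, so it is bounded too. For $m=0$ we use variation of constants from $t_2$. We find, uniformly in $n$,
\begin{equation}\label{modes}
|y_m(t)|\le C\quad(m\ne0),\qquad|y_0(t)|\le Ct\qquad(t_2\le t\le s).
\end{equation}
In particular, $\eps_n\to0$.

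\smallskip\noindent
\emph{Step 3: convergence.} By Lemma \ref{comp}, subsequences of $v^n$ converge locally uniformly to elements of $\Sg_\beta(\C)$. By \eqref{modes} and Lemma \ref{rigid}, every such limit is $W_\beta$.

If $\|v^n-W_{\beta_n}\|_{s_n}\not\to0$, then along a subsequence $|v^n-Z|\ge ce^{\nu t_n}$ at some points with $t=t_n\to\infty$. If $s_n-t_n\to\infty$, apply Lemma \ref{comp} to $R_{-t_n}v^n$ in $\C\setminus\{0\}$. If $s_n-t_n$ is bounded, apply it to $u^n$ on $\overline D$. In either case the limit differs from $Z$ and is clean by \eqref{foreign}. But by \eqref{scal} and \eqref{modes}, its unfolding has the same Fourier coefficients as $V[Z]$. This is a contradiction.

\smallskip\noindent
\emph{Step 4: the boundary parameter.} The function $d_n=y_0-w_{\beta_n}$ solves \eqref{ode} with $m=0$, and tends to zero locally uniformly. Fix $T\ge t_2$. By the mean value theorem, $d_n$ and $d_n'$ are both $o(1)$ at some point of $[T,T+1]$. Variation of constants from that point gives
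\[|d_n(s_n)|\le\big(o(1)+Ce^{-2T}\big)\Big(1+\min\Big\{s_n,\frac1{3\beta_n}\Big\}\Big).\]
As $T$ is arbitrary, both remaining assertions follow.
\end{proof}

\section{Multiple solutions in planar domains}\label{sec5}

In this section we first prescribe the scale $s$ and treat $\eps$ as an unknown. Then we vary $s$ until $\eps=0$.

Let $E=C^0(\overline D;\R^3)$. For $u\in E$, define $\zeta=\mathcal T(u,\eps)\in E$ by the linear problems
\[\Delta\zeta_i=\kappa\rho\,\zeta_i\,(b_iu_{i+1}^++q\,b_{i-1}u_{i-1}^+)\ \text{ in }D,\qquad\zeta_i=\varphi^\eps_i\ \text{ on }\partial D.\]
By the maximum principle, $0\le\zeta_i\le C$. By elliptic estimates, $\mathcal T$ is completely continuous in $(u,\eps,\beta)$. Its fixed points are the solutions of \eqref{sys} with datum $\varphi^\eps$. For $s$ large and $|\xi|\le1$ we set
\begin{equation}\label{G}
\eps=e^{-3s}\big(w_\beta(s)+\xi s\big),\qquad\mathcal G_{\beta,s}(u,\xi)=\big(u-\mathcal T(u,\eps),\ \ell(R_su-W_\beta)\big).
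\end{equation}
This is a compact perturbation of the identity of $E\times\R$. We study it on
\[\mathcal O_{\beta,s}=\big\{(u,\xi):\ \|R_su-W_\beta\|_s<\delta,\ |\xi|<\xi_0\big\}.\]

\begin{lemma}\label{deg}
There exists $\xi_0\in(0,1)$ with the following property. Let $s_0$ and $\lambda_0$ be large enough, and set
\[s(\kappa)=\frac{\log(\kappa/\lambda_0)}{5+3\beta_0^2}.\]
Then, for all large $\kappa$ and all $(\beta,s)\in[0,\beta_0]\times[s_0,s(\kappa)]$, the map $\mathcal G_{\beta,s}$ has no zero on $\partial\mathcal O_{\beta,s}$ and $\deg(\mathcal G_{\beta,s},\mathcal O_{\beta,s},0)=\pm1$.
\end{lemma}
\begin{proof}
In this range $\kappa e^{-(2+\nu)s}\ge\lambda_0$. So, for any fixed $\xi_0$, Lemma \ref{apriori} excludes zeros on the boundary once $s_0$ and $\lambda_0$ are large. By homotopy invariance, it suffices to compute the degree for $\beta=0$ and $s=s_0$.

In this case $w$ is affine, with slope $w'\ne0$. Choose $p_0\in(0,p_1]$ such that $\|R_pW-W\|\le\delta/2$ for $|p|\le p_0$, and take $\xi_0<|w'|(1-e^{-3p_0})/2$. As $s\to\infty$,
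\[\frac{V_0[R_pW](s)-w(s)}s=\frac{e^{3p}w(s-p)-w(s)}s\longrightarrow w'\,(e^{3p}-1)\]
uniformly for $|p|\le p_0$. Hence, for large $s$ and each $|\xi|\le\xi_0$, there is $|p|\le p_0$ with $V_0[R_pW](s)=e^{3s}\eps$. If $\xi=\pm\xi_0$, then $p$ has the sign of $w'\xi$ and stays away from $0$ as $s\to\infty$.

By \eqref{exp}, $R_pW$ and $R_s\varphi^\eps$ differ by $O(e^{-3s})$ on the circle $t=s$. Fix $s=s_0$ large. By Lemmas \ref{comp} and \ref{stab}, for large $\kappa$ and all $|\xi|\le\xi_0$, \emph{every} fixed point $u$ of $\mathcal T(\cdot,\eps)$ satisfies
\[\sup_{|z|\le e^s}|R_su-R_pW|\le Ce^{-3s}.\]
Therefore $\|R_su-W\|_s<\delta$. Moreover, by \eqref{mono}, $\ell(R_su-W)$ has the sign of $w'\xi$ when $\xi=\pm\xi_0$.

By excision, we may replace $\mathcal O_{0,s}$ with $\mathcal B\times(-\xi_0,\xi_0)$, where $\mathcal B$ is a large ball of $E$ centered at $0$. There we deform the second component of $\mathcal G_{0,s}$ linearly to $w'\xi$, and then $\mathcal T$ linearly to $0$. No zero appears on the boundary, so the degree is the sign of $w'$.
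\end{proof}

We can now prove the multiplicity result:

\begin{theorem}\label{main}
Let $\mathbf H$ hold. Then there is an admissible datum, independent of $\kappa$, for which the number $\mathcal N(\kappa)\le\infty$ of solutions of \eqref{P} satisfies
\[\liminf_{\kappa\to\infty}\frac{\mathcal N(\kappa)}{\log\kappa}\ge\frac{3|\log\gamma|}{15\pi^2+\log^2\gamma}.\]
\end{theorem}
\begin{proof}
We count solutions of \eqref{sys} with $\beta=\beta_0$ and datum $\varphi^0$. Now $w(t)=A\cos(3\beta t-\alpha)$ for some $A>0$ and $\alpha\in\R$.

Set $d=2\pi/(9\beta)$. For $p\ge d$, the triple points of $R_{-p}W$ differ from those of $W$, and $R_{-p}W\to Z$ locally uniformly as $p\to\infty$. Hence there is $\delta'>0$ such that
\begin{equation}\label{sep}
\|W-R_{-p}W\|_{t_0}>2\delta'\qquad\text{for all }p\ge d.
\end{equation}
By Lemma \ref{apriori}, we can choose $s_0>t_0$ and $\lambda_0$ in Lemma \ref{deg} so that, for $s\in[s_0,s(\kappa)]$, all zeros of $\mathcal G_{\beta,s}$ in $\mathcal O_{\beta,s}$ satisfy
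\begin{equation}\label{close}
\|R_su-W\|_s<\delta',\qquad|e^{3s}\eps-w(s)|<A/2.
\end{equation}

Let $I\subset[s_0,s(\kappa)]$ be a closed interval between two consecutive extremum points of $w$. We claim that, for some $s\in I$, there is a zero with $\eps=0$. Otherwise, the degree of $\mathcal G_{\beta,s}$ on $\mathcal O_{\beta,s}\cap\{\eps>0\}$ is defined and independent of $s\in I$. By \eqref{close} and Lemma \ref{deg}, it equals $\pm1$ where $w=A$ and $0$ where $w=-A$, a contradiction.

So each such interval provides a solution $u$ with datum $\varphi^0$, together with a scale $s\in I$ at which $|w(s)|<A/2$. Scales from different intervals are at least $d$ apart. Suppose that the same $u$ occurred at two of them, $s<s'$. Since $R_{s-s'}$ does not increase the weighted norm, \eqref{close} would give $\|W-R_{s-s'}W\|_s<2\delta'$, against \eqref{sep}. Thus the solutions are distinct.

The intervals have length $\pi/(3\beta)$, so
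\[\mathcal N(\kappa)\ge\frac{3\beta}\pi\big(s(\kappa)-s_0\big)-2\ge\frac{3\beta}{\pi(5+3\beta^2)}\log\kappa-C.\]
Substituting $\beta=|\log\gamma|/(3\pi)$ concludes the proof.
\end{proof}

\begin{remark}
Fix one interval $I$ and let $\kappa\to\infty$. By Lemma \ref{comp}, the corresponding solutions converge along a subsequence, and \eqref{sep} keeps the limits from different intervals apart. So the datum $\varphi^0$ also admits infinitely many segregated states, each of which is a limit of solutions.
\end{remark}

\section{Characterization of uniqueness}\label{sec6}

We now allow any number of species and any dimension $N\ge2$. Our result is the following:

\begin{theorem}\label{char}
Let $N\ge2$, $k\ge2$, $\kappa>0$, and $a_{ij}>0$ for $i\ne j$. The following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item $(a_{ij})$ is symmetrizable;
\item \eqref{P} has exactly one solution for every smooth bounded domain $\Omega\subset\R^N$ and every admissible datum;
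\item the number of solutions of \eqref{P} is bounded independently of such domains and data.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(i)\Rightarrow(ii)$ is the theorem of Wang and Zhang \cite{WZ}; here is a short proof. Existence follows from Schauder's theorem, applied to the analogue of $\mathcal T$. Given two solutions $u,v$, set $d=u-v$ and $m=(u+v)/2$. Then $u_iu_j-v_iv_j=d_im_j+d_jm_i$, and Kato's inequality gives
\[\Delta\sum_ic_i|d_i|\ge\kappa\sum_{i\ne j}c_ia_{ij}\big(|d_i|m_j-|d_j|m_i\big)=0.\]
So $d=0$ by the maximum principle. Clearly $(ii)\Rightarrow(iii)$.

Suppose that $(i)$ fails. Then $a_{1i}a_{ij}a_{j1}\ne a_{1j}a_{ji}a_{i1}$ for some distinct $i,j\ne1$, since otherwise $c_1=1$ and $c_j=a_{1j}/a_{j1}$ would symmetrize the matrix. So we may assume \eqref{gamma}. Fix $M\ge1$. Multiplying solutions and data by a constant changes $\kappa$ at will, so it suffices to find $M$ solutions for one value of $\kappa$.

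Normalize the first three species as in Section \ref{sec2}, with $\rho=1$. Fix $\kappa$ so large that the proof of Theorem \ref{main} provides $M$ intervals. Extend $\mathcal T$ to $k$ components, with zero data for the species $i>3$, and multiply $\mathcal O_{\beta_0,s}$ by the unit ball in the new components. The new components of $\mathcal T$ vanish, so the zeros and the degree are unchanged.

The counting argument used only three facts, for $s$ in a compact interval: there are no zeros on the boundary, the degree is nonzero, and all zeros satisfy the strict inequalities \eqref{close}. By compactness, these persist if $\mathcal T$ is replaced by a completely continuous map that is close enough to it on bounded sets. We make two such changes.

First, for small $\eta>0$, replace $\varphi_i^\eps$ with $(\varphi_i^\eps-\eta)^+$ for $i\le3$. At $\eps=0$ these three functions vanish on a common arc. Give the other species nonzero, nonnegative Lipschitz data, bounded by $\eta$ and with disjoint supports in that arc. By the maximum principle, each component of $\mathcal T$ changes by at most $\eta$. The datum at $\eps=0$ is now admissible, which settles the case $N=2$.

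Second, if $N\ge3$, consider for large $L$ the smooth bounded domain
\[\Omega_L=\big\{(x_1,x')\in\R\times\R^{N-1}:\ (x_1,|x'|-L)\in D\big\}.\]
On functions of $(x_1,y)=(x_1,|x'|-L)$, the Laplacian is
\[\partial_{x_1}^2+\partial_y^2+\frac{N-2}{L+y}\,\partial_y.\]
Use this operator in the definition of $\mathcal T$. For $u$ in a bounded set, the functions $\zeta_i$ are bounded in $H^1(D)$, so the drift term is $O(1/L)$ in $L^2(D)$. By the $H^2$-estimate, $\mathcal T$ changes by $O(1/L)$ in the uniform norm. For large $L$ we thus obtain $M$ solutions in $\Omega_L$ with the same admissible datum. Hence $(iii)$ fails.
\end{proof}

\begin{remark}
All the solutions found above are positive in $\Omega$, by the strong maximum principle. We do not know whether the order $\log\kappa$ in \eqref{count} is optimal. The argument does not cover $N=1$, nor convex domains when $N\ge3$.
\end{remark}

\end{document}
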